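# A short proof of the smooth invariance of the canonical class

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

One of the first applications of Seiberg–Witten theory was to show that the smooth structure of a Kähler surface remembers how the surface was blown up from its minimal model. For $p_g>0$ this follows from the calculation of the basic classes. For $p_g=0$ one has $b_2^+=1$, and the basic classes depend on the metric. Friedman and Morgan [4] overcame this difficulty and proved the following.

**Theorem 1.1.** *Let $Y$ and $Y'$ be obtained from minimal surfaces of general type with $p_g=0$ by blowing up $\ell$ and $m$ distinct points. Denote by $E_i$ and $E_j'$ the classes of the exceptional curves, and by $K_0$ and $K_0'$ the pullbacks of the canonical classes of the minimal models. If $f\colon Y\to Y'$ is an orientation-preserving diffeomorphism, then $\ell=m$, each $f^*E_j'$ equals $\pm E_i$ for some $i$, and $f^*K_0'=\pm K_0$. These equalities hold in $H^2(Y;\mathbb Z)$.*

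The purpose of this paper is to give a short proof. It uses general type only to know that the surfaces are Kähler and that $K_0$ and $K_0'$ are nef, and one further paragraph removes the condition on $p_g$. If some of the points blown up are infinitely near, we let $E_i$ be the class of the total transform of the $i$-th exceptional curve.

**Theorem 1.2.** *The conclusions of Theorem 1.1 hold for all compact Kähler surfaces $Y$, $Y'$ of nonnegative Kodaira dimension.*

With the standard connected sum formula, which is needed nowhere else, the same argument gives the second theorem of [4].

**Theorem 1.3.** *Let $Y$ be as in Theorem 1.2, and suppose that $Y=M\#N$ as a smooth oriented manifold, with $N$ negative definite. Then every class of square $-1$ in $H^2(N;\mathbb Z)$ equals $\pm E_i$ for some $i$.*

Let us compare the proof with earlier ones. Friedman and Morgan compute the basic classes in the chamber containing $K_0$, and then use the wall-crossing formula to distinguish this chamber from the others, with separate cases according to the 2-torsion in $H^2$. Brussee [3] proves Theorem 1.2 by constructing an invariant set of classes which satisfies a two-sided degree bound and is compatible with blowing down. He determines the possible members of index zero, deduces the theorem over $\mathbb Q$, and treats torsion afterwards. For $p_g=0$ his argument involves the bicanonical system and moduli spaces of excess dimension. The symplectic generalizations of Li [6] and Li–Liu [7] rest on Taubes's construction of pseudoholomorphic curves.

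Here we use no wall-crossing formula, no blowup formula, no list of basic classes, and no existence theorem for vortices. Torsion needs no separate treatment. For Theorem 1.1, the only gauge theory quoted is the definition and invariance of the mod 2 count of solutions, together with the form of the equations on a Kähler surface.

The idea is to put every Spin$^c$ structure on the same side of its own wall. The set of structures with odd count then contains the canonical one, and all its members differ from the canonical one by effective divisors. We apply this fact twice: to the reflection of the canonical structure in a $(-1)$-sphere (Section 3), and to the canonical structure of the second surface (Section 4).

Most of the ingredients are old. The fact just stated comes from Witten [14] and Taubes [11], [12]; see [7], [9] for its formulation when $b_2^+=1$. Reflections in the $E_i$ are used to adjust signs in [4]. The closest precedent is [3], where the spheres are also treated first, by reflecting the canonical class in a sphere and the sphere in an exceptional curve. Comparing two canonical classes through Taubes's inequality is familiar in symplectic topology [7], [10]. The contribution here is Lemma 3.2, in which a choice of signs makes effectivity alone sufficient, and the observation that the invariance of $K_0$ then takes only a few lines.

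## 2. The perturbed equations for a Kähler metric.

This section contains known material. We prove Proposition 2.1 in full, so that the reader can see all the analysis that is needed.

**The invariant.** Let $M$ be a closed connected oriented 4-manifold with $b_2^+\ge1$. We write the action of $D\in H^2(M;\mathbb Z)$ on Spin$^c$ structures as $\xi\mapsto\xi+D$. It is free and transitive, and $c_1(\xi+D)=c_1(\xi)+2D$. We consider only structures of index zero, meaning that $c_1(\xi)^2=2\chi+3\sigma$. For a metric $g$ and a real self-dual 2-form $\eta$, the Seiberg–Witten equations are
$$\mathcal D_A\psi=0,\qquad F_A^+=q(\psi)+i\eta,$$
where $\mathcal D_A$ is the Dirac operator.

If $b_2^+>1$, call $(g,\eta)$ *admissible* for $\xi$ if there is no solution with $\psi=0$. If $b_2^+=1$, fix one of the two convex cones $\mathcal C$ which make up $\{x\in H^2(M;\mathbb R):x^2>0\}$. Let $h$ be a $g$-self-dual harmonic form with $[h]\in\mathcal C$; it is unique up to a positive factor. Call $(g,\eta)$ *admissible* if
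$$2\pi\,c_1(\xi)\cdot[h]+\int_M\eta\wedge h<0. \tag{1}$$
A solution with $\psi=0$ would make the left side vanish. Note that, for each $g$, condition (1) defines a half-space of forms $\eta$.

In both cases the admissible pairs form a connected set over which there are no reducible solutions. By the usual compactness and cobordism argument ([8, Chapter 6], [9, §§2–3]), the number of solutions modulo gauge is finite for a generic admissible pair, and its parity is independent of the pair. Any admissible pair whose solutions are all nondegenerate computes this parity. In particular, the parity is even if some admissible pair has no solutions.

Let $\mathcal B$ be the set of $\xi$ for which the parity is odd. By its definition, $\mathcal B$ is preserved by orientation-preserving diffeomorphisms, provided that they preserve $\mathcal C$ when $b_2^+=1$.

**Kähler surfaces.** Let $Y$ be a compact Kähler surface with Kähler form $\omega$ and canonical class $K$. Its canonical Spin$^c$ structure $\xi_Y$ has $c_1(\xi_Y)=-K$ and index zero. If $b_2^+=1$, we take $\mathcal C$ to contain the class of $\omega$. A class in $H^2(Y;\mathbb Z)$ will be called *effective* if it is the class of an effective divisor, possibly empty.

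**Proposition 2.1.** (i) *If $\xi_Y+D\in\mathcal B$, then $D$ is effective.* (ii) *$\xi_Y\in\mathcal B$.*

*Proof.* Let $L$ be a Hermitian line bundle with $c_1(L)=D$, and let $A_0$ be the Chern connection on the anticanonical bundle. Write $A=A_0+2B$, where $B$ is a unitary connection on $L$, and write $\psi=\sqrt2(\alpha,\beta)\in\Omega^0(L)\oplus\Omega^{0,2}(L)$. Take the Kähler metric and $\eta=-iF_{A_0}^+-r\omega$, with $r\in\mathbb R$. The equations become
$$\bar\partial_B\alpha+\bar\partial_B^*\beta=0,\qquad F_B^{0,2}=\bar\alpha\beta,\qquad i\Lambda F_B=r-|\alpha|^2+|\beta|^2. \tag{2}$$
(See [8, Chapter 7]. Other normalizations change only positive constants.)

Choose $r$ so that $r\,\omega^2>4\pi D\cdot\omega$. When $b_2^+=1$, this is precisely (1). Integrating the third equation gives
$$\|\alpha\|^2-\|\beta\|^2=\tfrac r2\,\omega^2-2\pi D\cdot\omega>0.$$
Thus every solution has $\alpha\not\equiv0$, and the pair is also admissible when $b_2^+>1$.

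Apply $\bar\partial_B$ to the first equation, substitute the second, and pair with $\beta$. The result is
$$\int_Y|\alpha|^2|\beta|^2+\|\bar\partial_B^*\beta\|^2=0.$$
Hence $F_B^{0,2}=0$ and $\bar\partial_B\alpha=0$. So $B$ makes $L$ a holomorphic bundle with a nonzero holomorphic section $\alpha$, and $\beta=0$ because $\alpha$ is nonzero on a dense set. If $\xi_Y+D\in\mathcal B$, a solution must exist, and the divisor of $\alpha$ has class $D$. This proves (i).

For (ii), take $D=0$ and $r=1$. The divisor of $\alpha$ has zero area, so it is empty. After a gauge transformation, $\alpha=e^u$ with $u$ real, and then $\bar\partial_B\alpha=0$ forces $B=d+\partial u-\bar\partial u$. With $\Delta=d^*d=2i\Lambda\bar\partial\partial$, the third equation reads
$$\Delta u+e^{2u}-1=0.$$
Multiplying by $u$ and integrating shows that $u=0$. Therefore $(B,\alpha,\beta)=(d,1,0)$ is the unique solution up to gauge.

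The linearization of (2) at this solution, in the variables $(b,a,\gamma)\in i\Omega^1\oplus\Omega^{0}_{\mathbb C}\oplus\Omega^{0,2}$, is
$$\bar\partial a+b^{0,1}+\bar\partial^*\gamma=0,\qquad \bar\partial b^{0,1}=\gamma,\qquad i\Lambda\,db=-2\operatorname{Re}a.$$
The first two equations give $\gamma+\bar\partial\bar\partial^*\gamma=0$, so $\gamma=0$. An infinitesimal gauge transformation makes $a$ real. Then $b=\partial a-\bar\partial a$ and $\Delta a+2a=0$, so that $a=b=0$. The deformation complex thus has $H^1=0$. It has $H^0=0$ because the solution is irreducible, and hence $H^2=0$ because the index is zero. So the unique solution is nondegenerate. $\square$

## 3. Embedded spheres of square $-1$.

From now on $Y$ has nonnegative Kodaira dimension, and $\pi\colon Y\to X$ is the map to its minimal model. We recall some standard facts [1]. The class $K_X$ is nef. There is an orthogonal decomposition
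$$H^2(Y;\mathbb Z)=\pi^*H^2(X;\mathbb Z)\oplus\mathbb ZE_1\oplus\dots\oplus\mathbb ZE_\ell,$$
in which $E_i^2=-1$ and $K=K_0+\sum E_i$. Each $E_i$ is represented by a smoothly embedded sphere.

An effective class $D=x+\sum a_iE_i$, with $x\in\pi^*H^2(X;\mathbb Z)$, has the following properties.

- **(a)** Either $D=0$ in integral cohomology or $D\cdot\omega>0$, since a nonempty effective divisor has positive area.
- **(b)** $K_0\cdot D=K_X\cdot\pi_*D\ge0$.
- **(c)** The class $x=\pi^*\pi_*D$ is effective.

**Lemma 3.1.** *Let $e$ be the class of a smoothly embedded sphere in $Y$ with $e^2=-1$. Then the reflection $y\mapsto y+2(y\cdot e)e$ of $H^2(Y;\mathbb Z)$ is induced by an orientation-preserving diffeomorphism $\rho_e$. This diffeomorphism preserves $\mathcal B$, as well as $\mathcal C$ if $b_2^+=1$, and*
$$\rho_e^*\xi=\xi+(c_1(\xi)\cdot e)\,e$$
*for every $\xi$. Consequently $-(K\cdot e)e$ is effective.*

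*Proof.* A tubular neighborhood of the sphere gives a splitting $Y=M\#\overline{\mathbb{CP}}{}^2$, with $H^2(Y;\mathbb Z)=H^2(M;\mathbb Z)\oplus\mathbb Ze$. Complex conjugation of $\overline{\mathbb{CP}}{}^2$ preserves orientation and sends $e$ to $-e$. Isotope it to be the identity on a ball, and extend it by the identity over the summand $M$. This defines $\rho_e$. It fixes $e^\perp$, which contains classes of positive square, so it preserves $\mathcal C$ and $\mathcal B$.

The difference $\rho_e^*\xi-\xi$ restricts to zero on the summand $M$, so it equals $te$ for an integer $t$. Taking first Chern classes gives $t=c_1(\xi)\cdot e$. In particular $\xi_Y-(K\cdot e)e=\rho_e^*\xi_Y$, and the last assertion follows from Proposition 2.1. $\square$

The next lemma is the main point.

**Lemma 3.2.** *Let $\mathcal E\subset H^2(Y;\mathbb Z)$ be a set of classes of square $-1$ which is stable under $e\mapsto-e$ and under the reflections in the $E_i$. Suppose that $-(K\cdot e)e$ is effective for all $e\in\mathcal E$. Then $\mathcal E\subseteq\{\pm E_1,\dots,\pm E_\ell\}$.*

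*Proof.* Let $e=x+\sum a_iE_i\in\mathcal E$, with $x\in\pi^*H^2(X;\mathbb Z)$. All the classes $\pm x+\sum\pm a_iE_i$ lie in $\mathcal E$, and it suffices to prove the conclusion for one of them. So we may assume that $K_0\cdot x\le0$ and that all $a_i\ge0$. The integer
$$k=-K\cdot e=-K_0\cdot x+\sum a_i$$
is then nonnegative. It is odd because $K$ is characteristic, so $k>0$.

Since $ke$ is effective, (b) gives $K_0\cdot x\ge0$. Hence $K_0\cdot x=0$ and $k=\sum a_i$. It follows that $e'=-x+\sum a_iE_i$ also satisfies $-K\cdot e'=k$, so $ke'$ is effective as well. By (c), both $kx$ and $-kx$ are effective, and by (a), $kx=0$.

Now $-1=e^2=-\sum a_i^2$, so one $a_i$ equals $1$ and the others vanish. Thus $k=1$, so that $x=0$ and $e=E_i$. $\square$

By Lemma 3.1, the classes of embedded spheres of square $-1$ form a set satisfying these hypotheses. We have proved:

**Corollary 3.3.** *The classes of smoothly embedded spheres of square $-1$ in $Y$ are exactly $\pm E_1,\dots,\pm E_\ell$.* $\square$

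## 4. The canonical class when $p_g$ is zero.

Let $f\colon Y\to Y'$ be an orientation-preserving diffeomorphism between Kähler surfaces of nonnegative Kodaira dimension. For the moment $p_g$ is arbitrary. We use $f$ to identify the underlying manifolds, and mark with a prime everything that comes from $Y'$. Corollary 3.3 shows that
$$\{\pm E_1,\dots,\pm E_\ell\}=\{\pm E_1',\dots,\pm E_m'\}.$$
In particular $\ell=m$, and it remains only to prove that $K_0'=\pm K_0$.

We make two normalizations. First, if $b_2^+=1$, we may assume that $\omega$ and $\omega'$ lie in the same cone $\mathcal C$. Indeed, replacing $Y'$ by its complex conjugate keeps the orientation and changes the signs of $\omega'$, $K_0'$ and the $E_j'$. The two surfaces now have the same set $\mathcal B$. Second, after renumbering and composing $f$ with some of the $\rho_{E_i}$, we may assume that $E_i'=E_i$ for all $i$. This changes neither $\mathcal C$ nor $K_0'$.

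Define $D\in H^2(Y;\mathbb Z)$ by $\xi_{Y'}=\xi_Y+D$. Taking first Chern classes gives
$$2D=K-K'=K_0-K_0'. \tag{3}$$
Both $\xi_Y$ and $\xi_{Y'}$ belong to $\mathcal B$. Applying Proposition 2.1(i) to each surface, we find that
$$D\text{ is effective on }Y,\qquad -D\text{ is effective on }Y'. \tag{4}$$
Finally, $K_0$ and $K_0'=K_0-2D$ have the same square, namely $2\chi+3\sigma+\ell$. Together with (b), this gives
$$D^2=K_0\cdot D\ge0. \tag{5}$$

*Proof of Theorem 1.1, and of Theorem 1.2 for $p_g=0$.* Here $b_2^+=2p_g+1=1$. Suppose that $D\ne0$. By (4) and (a),
$$D\cdot\omega>0>D\cdot\omega'.$$
So $D$ is nonzero in real cohomology, and it is orthogonal to some class on the segment from $\omega$ to $\omega'$. That class lies in $\mathcal C$, so its orthogonal complement is negative definite. Hence $D^2<0$, contrary to (5). Therefore $D=0$, and $K_0'=K_0$ by (3). $\square$

## 5. The canonical class when $p_g$ is positive.

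We keep the notation of Section 4 and finish the proof of Theorem 1.2. Since now $b_2^+>1$, the set $\mathcal B$ is preserved by the conjugation $\xi\mapsto\xi-c_1(\xi)$ [8, §6.8]. Thus $\xi_Y+K\in\mathcal B$, and applying all the $\rho_{E_i}$ shows that $\xi_Y+K_0\in\mathcal B$. Likewise $\xi_{Y'}+K_0'\in\mathcal B$.

Put $G=K_0-D=K_0'+D$. Then
$$\xi_Y+G=\xi_{Y'}+K_0',\qquad \xi_{Y'}+G=\xi_Y+K_0,$$
so $G$ is effective on both surfaces. By (5), $D\cdot G=0$, and therefore $G^2=K_0\cdot G\ge0$.

Suppose that $D$ and $G$ are both nonzero. By (a), there is a real $\lambda>0$ with $(D-\lambda G)\cdot\omega=0$. The class $D-\lambda G$ has type $(1,1)$ on $Y$, and its square is $D^2+\lambda^2G^2\ge0$. By the Hodge index theorem it vanishes in real cohomology. This is impossible, because $D\cdot\omega'<0<G\cdot\omega'$.

So either $D=0$ and $K_0'=K_0$, or $G=0$ and $K_0'=-D=-K_0$. $\square$

## 6. Negative definite summands.

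A class of square $-1$ in a definite summand is not given as the class of a sphere, so Lemma 3.1 is unavailable. In its place we quote, as Friedman and Morgan do, the connected sum formula. We need the following case.

> Suppose that $b_2^+(M)\ge1$ and $b_1(N)=b_2^+(N)=0$. If two Spin$^c$ structures of index zero on $M\#N$ agree on the summand $M$, then they have the same mod 2 invariant. When $b_2^+(M)=1$, both invariants are taken on the side (1) of the wall.

Indeed, the formula equates each of them with the invariant of the common structure on $M$. It is a consequence of Bauer's gluing theorem [2]. See [5] for $b_2^+>1$, and [13, Theorem 1.2], with base a point, for the version with chambers.

*Proof of Theorem 1.3.* We first check that $b_1(N)=0$. Let $a\in H^1(N;\mathbb R)$. For $b\in H^1(N;\mathbb R)$, the class $a\cup b$ has square zero, so it vanishes because $N$ is definite. Also $a\cup b=0$ for $b\in H^1(M;\mathbb R)$. The pairing $\int_Ya\cup b\cup\omega$ on $H^1(Y;\mathbb R)$ is nondegenerate by the hard Lefschetz theorem, so $a=0$.

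Let $\mathcal E$ consist of the classes of square $-1$ in $H^2(N;\mathbb Z)$, as $Y=M\#N$ runs over all splittings with $N$ negative definite. This set is stable under $e\mapsto-e$ and under orientation-preserving diffeomorphisms, in particular under the $\rho_{E_i}$.

For $e\in\mathcal E$, the structure $\xi_Y-(K\cdot e)e$ agrees with $\xi_Y$ on the corresponding summand $M$. It has index zero, since its first Chern class is the reflection of $-K$ in $e$. By the connected sum formula it lies in $\mathcal B$, so $-(K\cdot e)e$ is effective by Proposition 2.1. The theorem now follows from Lemma 3.2. $\square$
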